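# When is the Lin–Wang theorem universal? Critical points of lattice potentials in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Green function and the heat kernel of a flat two-torus each have at most one pair of nontrivial critical points. We determine the tori on which this holds for every completely monotone potential. They are exactly the rectangular and the well-rounded tori. On every other torus, finite sums of heat kernels have arbitrarily many nondegenerate local minima. We then explain why a single heat kernel behaves well: its genus-two theta function has exactly six complex critical points in a fundamental domain. Finally, we extend the Chen–Kuo–Lin–Wang theorem on the zeros of the Hecke form to all Riesz potentials.

## 1. Introduction

Let $\Lambda\subset\mathbb R^2$ be a lattice, and let
$$p_t(z)=\frac1{4\pi t}\sum_{\omega\in\Lambda}e^{-|z-\omega|^2/4t}$$
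be the heat kernel of $\mathbb R^2/\Lambda$. A critical point of an even periodic function is *nontrivial* if it is not in $\frac12\Lambda$. We say that the function has the *Lin–Wang property* if it has at most one pair $\pm z$ of nontrivial critical points on the torus, and these are nondegenerate global minima.

**Known results.** Lin and Wang [LW1] proved that the Green function of any flat torus has at most one nontrivial pair. Another proof is in [BE], and minimality and nondegeneracy are in [LW2, CFL]. Long, Wei and Zou [LWZ] counted the critical points of $p_t$ on rectangular and rhombic tori, and showed that they do not move with $t$ on rectangular and hexagonal tori. The hexagonal minimum had been found by Baernstein [Ba]. Chen, Long and Zhang [CLZ] then proved the Lin–Wang property for $p_t$ on every torus.

The proofs for the Green function and the heat kernel are unrelated, and [CLZ, Remark 1.2] asks whether a deeper theory explains the coincidence. Since the Green function is a time integral of $p_t$, the natural candidate is a theorem covering all positive superpositions of heat kernels.

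A *lattice potential* is a function
$$F(z)=\int_0^\infty\big(p_t(z)-p_t(z_0)\big)\,d\mu(t),\qquad z\notin\Lambda .$$
Here $z_0\notin\Lambda$ is fixed, and $\mu\ne0$ is a positive measure on $(0,\infty)$ with $\int e^{-\varepsilon(t+1/t)}d\mu<\infty$ for all $\varepsilon>0$. The integral and its derivatives converge locally uniformly. We ignore additive constants. The class contains:

- the heat kernels, the Green function ($d\mu=dt$) and the Yukawa potentials ($d\mu=e^{-m^2t}dt$);
- the Riesz potentials $F_s$, $s\in\mathbb R$, given by $d\mu=t^{-s/2}dt$. Up to a positive factor, $F_s$ is $\sum|z-\omega|^{-s}$ for $s>2$, and the Green function of $(-\Delta)^{1-s/2}$ for $s<2$;
- by Bernstein's theorem, every convergent sum $\sum f(|z-\omega|^2)$ with $f\not\equiv0$ completely monotone.

**New results.** A lattice is *rectangular* if it has an orthogonal basis, and *well-rounded* if it has two linearly independent shortest vectors. Our main theorem is a complete dichotomy.

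**Theorem A.**

1. *If $\Lambda$ is rectangular or well-rounded, every lattice potential has the Lin–Wang property.*
2. *For every other $\Lambda$ and every $N\ge1$, some positive combination of $N+3$ heat kernels has at least $2N$ nondegenerate local minima on $\mathbb R^2/\Lambda$.*

So on a general torus there is no bound at all on the number of critical points, and superposition cannot explain the coincidence. The next theorem gives a reason for the heat kernel count that is specific to theta functions.

For a positive definite real $2\times2$ matrix $S$ put
$$\Theta_S(z)=\sum_{n\in\mathbb Z^2}e^{-n^TSn+in\cdot z},\qquad V_S=\{y\in\mathbb R^2:|n\cdot y|\le n^TSn\ \text{ for all }n\in\mathbb Z^2\}.$$
The tube $\{\operatorname{Im}z\in V_S\}\subset\mathbb C^2/2\pi\mathbb Z^2$ is a fundamental domain for the associated abelian surface.

**Theorem B.** *If $S$ is not diagonal in any basis of $\mathbb Z^2$, then $\nabla\Theta_S$ has exactly six zeros in this tube, counted with multiplicity. None lies on its boundary.*

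In lattice coordinates, every non-rectangular heat kernel is a multiple of such a $\Theta_S$ restricted to real $z$. Four of the six zeros are the trivial critical points. Hence there is at most one nontrivial pair, and if it exists, all six critical points are nondegenerate. This is a short proof of the count and nondegeneracy in [CLZ], though not of minimality.

The other coincidence noted in [CLZ] concerns the position of the critical points. Put
$$\mathcal T=\{(x,y):x<\tfrac12,\ y<\tfrac12,\ x+y>\tfrac12\},$$
$$\mathcal D=\{\tau:\operatorname{Im}\tau>0,\ 0<\operatorname{Re}\tau<1,\ |\tau-\tfrac12|>\tfrac12\}.$$

**Theorem C.** *For every real $s$ and every $(x,y)\in\mathcal T$, there is exactly one $\tau\in\mathcal D$ such that $x+y\tau$ is a critical point of $F_s$ for the lattice $\mathbb Z+\mathbb Z\tau$.*

The case $s=0$, where the gradient is Hecke's holomorphic form, is due to Chen, Kuo, Lin and Wang [CKLW].

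We also show that $F_s$ can fail the Lin–Wang property for each $s<-2$ (Proposition 4). We do not decide whether $F_s$ has the property on all lattices when $s\ge-2$ and $s\neq0$.

## 2. One-dimensional theta functions

Let
$$\theta(z;t)=\sum_{n\in\mathbb Z}e^{-tn^2+inz}=\sqrt{\frac\pi t}\sum_{n\in\mathbb Z}e^{-(z-2\pi n)^2/4t},\qquad \eta(z;t)=\sum_{n\in\mathbb Z+\frac12}e^{-tn^2+inz}.$$
Jacobi's product formulas give $\theta(z;t)=\vartheta(\cos z;t)$, where
$$\vartheta(c;t)=C_1(t)\prod_{n\ge1}\Big(1+\frac c{\cosh(2n-1)t}\Big),\tag{1}$$
and
$$\eta(z;t)=C_2(t)\cos\frac z2\,\prod_{n\ge1}\Big(1+\frac{\cos z}{\cosh2nt}\Big),\tag{2}$$
with $C_1,C_2>0$. Primes denote derivatives in the first variable. From (1) we read off:

**(P1)** On $[-1,1]$ the functions $\vartheta,\vartheta',\vartheta''$ are positive, and $\vartheta'/\vartheta$ is strictly decreasing. In particular $\theta'<0$ on $(0,\pi)$.

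Poisson summation gives
$$\eta(x;t)=\sqrt{\pi/t}\;e^{-x^2/4t}\,\vartheta\big(-\cosh(\pi x/t);\pi^2/t\big).$$
For $|x|<\pi$, each factor in the product (1) for the last term is positive, even and concave in $x$. Hence:

**(P2)** The function $\eta$ is positive and strictly log-concave on $(-\pi,\pi)$, and $e^{x^2/4t}\eta$ decreases on $[0,\pi]$. Also $\eta(x+2\pi)=-\eta(x)$, and the zeros of $\eta$ are simple.

## 3. Proof of Theorem A(1)

On a rectangular torus, $p_t$ is a product of two theta functions. By (P1), the signs of its two partial derivatives do not depend on $t$, and both vanish only on $\frac12\Lambda$. So no lattice potential has a nontrivial critical point.

For well-rounded lattices we find, at each point off one symmetry axis, a direction in which all heat kernels decrease.

### A monotonicity lemma

For $|\alpha|\le\pi/2$ put
$$\phi(\alpha,t)=\log\frac{\vartheta(\sin\alpha;t)}{\vartheta(-\sin\alpha;t)},\qquad \psi(\alpha,t)=\log\frac{\vartheta'(\sin\alpha;t)}{\vartheta'(-\sin\alpha;t)}.$$
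By (P1), both are odd and strictly increasing in $\alpha$, and $\psi<\phi$ for $\alpha>0$.

**Lemma 1.** *For $0<\alpha\le\pi/2$ and $0<\lambda\le1$,*
$$\phi(\alpha,t)\le\phi(\lambda\alpha,\lambda t),\qquad \psi(\alpha,t)\le\psi(\lambda\alpha,\lambda t).$$

*Proof.* By continuity we may assume $\alpha<\pi/2$. Both functions have the form $\log(A/B)$, with $A=h(\frac\pi2-\alpha;t)$ and $B=h(\frac\pi2+\alpha;t)$. Here $h=\theta$ for $\phi$, and $h=-\theta'$ for $\psi$. The functions $A,B$ are positive solutions of the heat equation in $(\alpha,t)$. With $W=A_\alpha B-AB_\alpha$, it follows that
$$(\alpha\partial_\alpha+t\partial_t)\log\frac AB=\frac{\alpha W+tW_\alpha}{AB}.$$
It therefore suffices to show that $e^{\alpha^2/2t}W$ decreases in $\alpha$.

Note that $W=-\partial_x[h(x-\alpha)h(x+\alpha)]$ at $x=\pi/2$. Multiplying the Fourier series gives Watson's identity
$$\theta(x-\alpha;t)\,\theta(x+\alpha;t)=E(x)E(\alpha)+O(x)O(\alpha),$$
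where $E(x)=\theta(2x;2t)$ and $O(x)=\eta(2x;2t)$. About the point $\pi/2$, the function $E$ is even and $O$ is odd. Let $c=-O'(\pi/2)>0$.

For $h=\theta$ we obtain $W=cO(\alpha)$. By (P2), $e^{\alpha^2/2t}O(\alpha)$ is positive and decreasing, as required.

For $h=-\theta'$, apply $\frac14(\partial_x^2-\partial_\alpha^2)$ to Watson's identity. Put $\rho=O''/O$, so that $\rho(\pi/2)=O'''(\pi/2)/O'(\pi/2)$. Then
$$W=\tfrac c4\,O(\alpha)\,\big[\rho(\tfrac\pi2)-\rho(\alpha)\big].$$
Since $O''=2\partial_tO$, formula (2) gives
$$\rho(\alpha)=C(t)-8\sum_{n\ge1}n\tanh(4nt)\,\frac{\cos2\alpha}{\cosh4nt+\cos2\alpha}.$$
This increases on $[0,\pi/2]$. So $e^{\alpha^2/2t}W$ is a product of two positive decreasing functions. ∎

### Coordinates

Up to similarity, a well-rounded lattice is generated by $(\pi,\pm\pi/\sqrt\kappa)$ with $1\le\kappa\le3$. It is a union of two cosets of a rectangular lattice, so
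$$p_t(x,y/\sqrt\kappa)=\frac{\sqrt\kappa}{4\pi^2}\big[\theta(x;t)\theta(y;\kappa t)+\theta(\pi-x;t)\theta(\pi-y;\kappa t)\big].$$
By symmetry it suffices to consider
$$x=\tfrac\pi2-\alpha,\qquad y=\tfrac\pi2+\beta,\qquad 0\le\alpha\le\tfrac\pi2,\qquad|\beta|\le\tfrac\pi2 .$$
The corner $(\alpha,\beta)=(\frac\pi2,-\frac\pi2)$ is the lattice point and is excluded. The half-periods are $(0,0)$ and $(\frac\pi2,\frac\pi2)$.

Put $a=\sin\alpha$ and $b=\sin\beta$. Up to a positive factor, $F$ equals
$$\Phi(a,b)=\int\big[\vartheta(a;t)\vartheta(-b;\kappa t)+\vartheta(-a;t)\vartheta(b;\kappa t)-\mathrm{const}(t)\big]\,d\mu(t).\tag{3}$$
The critical point equations are $\cos\alpha\,\Phi_a=\cos\beta\,\Phi_b=0$. By (P1), $\Phi_{aa}>0$. Moreover:

- the integrand of $\Phi_a$ has the sign of $\psi(\alpha,t)-\phi(\beta,\kappa t)$;
- the integrand of $\Phi_b$ has the sign of $\psi(\beta,\kappa t)-\phi(\alpha,t)$.

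The symmetry of the hexagonal lattice supplies one more inequality.

**Lemma 2.** *For $0\le\alpha\le\pi/6$ we have $\psi(\alpha,t)\le\phi(3\alpha,3t)$.*

*Proof.* Take $\kappa=3$ and $F=p_t$. The point $(\alpha,\beta)=(\frac\pi6,\frac\pi2)$ is the centre of an equilateral lattice triangle, so it is critical by symmetry. Since $\Phi_{aa}>0$, the function $p_t$ increases along the segment $\beta=\frac\pi2$, $\frac\pi6\le\alpha\le\frac\pi2$. This segment joins the centre to the midpoint of a side.

A rotation through $120^\circ$ about the centre carries it to the segment $\beta=3\alpha$, which ends at the midpoint $(0,0)$. Both segments lie on mirrors of the lattice. So on the second one, the Euclidean gradient of $p_t$ is tangent to the segment and points towards $(0,0)$. Thus $\Phi_a\le0$ there, which is the claim. ∎

### Conclusion

The following signs hold for every $t$, and hence for every $\mu$.

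**(a)** If $\beta\le0$ and $(\alpha,\beta)\ne(0,0)$, then $\Phi_a>0$ and $\Phi_b<0$. This is because $\phi$ and $\psi$ are odd and strictly increasing.

**(b)** If $0<\beta\le\kappa\alpha$, then $\Phi_b<0$. Indeed, by Lemma 1 and $\kappa\ge1$,
$$\psi(\beta,\kappa t)<\phi(\beta,\kappa t)\le\phi(\beta/\kappa,t)\le\phi(\alpha,t).$$

**(c)** If $\beta>\kappa\alpha$, then $\Phi_a<0$. Indeed, by Lemmas 1 and 2 and $\kappa\le3$,
$$\psi(\alpha,t)<\psi(\beta/\kappa,t)\le\psi(\beta/3,\kappa t/3)\le\phi(\beta,\kappa t).$$

Region (a) contains no critical point. Neither does region (c), since $\alpha<\pi/2$ there. So a nontrivial critical point lies in region (b), with $\beta=\pi/2$, $\alpha<\pi/2$ and $\Phi_a(a,1)=0$. Since $\Phi_{aa}>0$, there is at most one such point. Its images under the symmetries form a single pair $(\pm x,\pi/\sqrt\kappa)$ on the torus. Its Hessian in $(\alpha,\beta)$ is $\operatorname{diag}(\cos^2\alpha\,\Phi_{aa},-\Phi_b)$, which is positive definite.

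From any point we can reach the side $\beta=\pi/2$ without increasing $F$. To do so, increase $\beta$ while $\beta<\kappa\alpha$, increase $\alpha$ while $\beta>\kappa\alpha$, and move up the line $\beta=\kappa\alpha$ on reaching it. On that side $\Phi$ is convex in $a$. So the nontrivial critical point is a global minimum. ∎

## 4. Proof of Theorem A(2)

Two discs centred at lattice points touch at a half-period. We make the potential oscillate at $N$ scales in the cusps between the discs. One last, very steep Gaussian then turns the discs into walls.

### Step 1: the base potential

Since $\Lambda$ is neither rectangular nor well-rounded, it has a reduced basis with
$$|\omega_1|<|\omega_2|,\qquad 0<\omega_1\cdot\omega_2\le\tfrac12|\omega_1|^2 .$$
Let $m=\omega_2/2$, and scale so that $|m|=1$. The lattice points nearest to $m$ are exactly $0$ and $\omega_2$. Indeed, for $j$ odd,
$$|j\omega_2+2l\omega_1|^2\ge j^2|\omega_2|^2+(4l^2-2|jl|)|\omega_1|^2,$$
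and this exceeds $|\omega_2|^2$ unless $(j,l)=(\pm1,0)$.

Write $z=m+ue+vm$, where $e\perp m$ is a unit vector, and put $r^2=u^2+v^2$. Every lattice potential is even in $(u,v)$.

The frequency lattice $\{k:k\cdot\Lambda\subset2\pi\mathbb Z\}$ is a scaled copy of $\Lambda$ rotated through $90^\circ$. Its only shortest vectors are therefore $\pm k$, where $k\cdot\omega_1=0$ and $k\cdot\omega_2=2\pi$. By the Fourier series, $e^{T|k|^2}D^2p_T(m)$ tends to a positive multiple of $k\otimes k$ as $T\to\infty$.

We have $k\cdot m=\pi$. Also $k\cdot e\neq0$, because $\omega_1\cdot\omega_2\ne0$. Choose the sign of $e$ so that $k\cdot e<0$. For a fixed large $T$, the function $P=p_T$ satisfies
$$P_{uu}(m)>0,\qquad P_{uv}(m)<0 .$$

For $\lambda\ge1$ let
$$B_\lambda(z)=\tfrac12\sum_{\omega\in\Lambda}e^{-\lambda(|z-\omega|^2-1)}.$$
This is a positive multiple of a heat kernel. On a fixed small disc about $m$,
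$$B_\lambda=1-\lambda r^2+\Psi_\lambda+E_\lambda,\qquad \Psi_\lambda=e^{-\lambda r^2}\cosh2\lambda v-1+\lambda r^2,\tag{4}$$
where $E_\lambda$ is even and $\|E_\lambda\|_{C^4}\le Ce^{-c\lambda}$. In particular $(B_\lambda)_{uu}(m)=-2\lambda+o(1)$ and $(B_\lambda)_{uv}(m)=o(1)$. So for a fixed large $\lambda_0$, some positive combination $Q$ of $P$ and $B_{\lambda_0}$ satisfies
$$Q_{uu}(m)=0,\qquad Q_{uv}(m)=-\tfrac12 .$$

### Step 2: oscillation in the cusps

For large $M$ let $\lambda_j=M^j$, $1\le j\le N$, and put
$$G_M=Q+\varepsilon_MP+\sum_{j=1}^N\lambda_j^{-3/2}B_{\lambda_j}.$$
Choose $\varepsilon_M$ so that $(G_M)_{uu}(m)=0$. Then $0<\varepsilon_M=O(M^{-1/2})$. By (4),
$$G_M=R_M+\sum_{j=1}^N\lambda_j^{-3/2}\Psi_{\lambda_j},$$
where $R_M$ is even, $(R_M)_{uu}(m)=0$, and $R_M\to Q$ in $C^4$ near $m$ as $M\to\infty$.

Let $K=\{z:\operatorname{dist}(z,\Lambda)\ge1\}$. Near $m$ this is the set $2|v|\le r^2$. On it, for $r>0$, put
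$$\sigma=\frac{2v\operatorname{sgn}u}{r^2}\in[-1,1].$$
Then $uv=\frac12\sigma r^3+O(r^5)$ and $v^2=O(r^4)$. Taylor's formula gives
$$R_M-R_M(m)=-\big(\tfrac14+o(1)\big)\sigma r^3+O(r^4)\quad\text{on }K.$$
Here $o(1)$ refers to $M\to\infty$, and the $O$-constant does not depend on $M$.

Also $\Psi_\lambda=\chi(\lambda r^2,\sigma)$, where $\chi(x,\sigma)=e^{-x}\cosh\sigma x-1+x$. This is the average of $e^{-w}-1+w$ over the two values $w=x(1\pm\sigma)\ge0$. Hence
$$0\le\chi(x,\sigma)\le\min(x,x^2).\tag{5}$$

Consider the annuli $D_j=\{\frac1{100}\le\lambda_jr^2\le1\}$, which are disjoint for $M>100$. On $D_j\cap K$, for $i\neq j$, (5) gives
$$0\le\lambda_j^{3/2}\lambda_i^{-3/2}\Psi_{\lambda_i}\le M^{-1/2}.$$
Use the bound $x^2$ for $i<j$ and the bound $x$ for $i>j$. Therefore, uniformly on $D_j\cap K$,
$$\lambda_j^{3/2}\big(G_M-G_M(m)\big)=g(\lambda_jr^2,\sigma)+o(1),\qquad g(x,\sigma)=\chi(x,\sigma)-\tfrac14\sigma x^{3/2}.$$
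For all $|\sigma|\le1$ we have
$$g(1,\sigma)\ge e^{-1}-\tfrac14>0,\qquad g(\tfrac1{100},\sigma)\ge-\tfrac1{4000}.$$
On the other hand,
$$g(\tfrac1{25},1)\le\tfrac1{625}-\tfrac1{500}=-\tfrac1{2500}.$$
So for all large $M$,
$$\min_{D_j\cap K}G_M<\min_{\partial D_j\cap K}G_M\qquad(1\le j\le N).\tag{6}$$

### Step 3: walls and nondegeneracy

On $K$ near $m$ we have $v=O(u^2)$, so
$$\det(\nabla P,\nabla Q)=-\tfrac12P_{uu}(m)\,u^2+O(|u|^3).$$
Fix $M$ so large that (6) holds, the annuli embed disjointly in the torus, and $\nabla P,\nabla Q$ are linearly independent on an open set $U\supset K\cap\bigcup_jD_j$. Let $C_j=\partial D_j\cup(D_j\setminus U)$. This set is compact, and $C_j\cap K=\partial D_j\cap K$.

As $\lambda\to\infty$, the positive function $\lambda^{-1}B_\lambda$ tends to $0$ uniformly on $K$, and to $+\infty$ locally uniformly off $K$. By (6), for large $\lambda$ the function $G=G_M+\lambda^{-1}B_\lambda$ satisfies
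$$\min_{D_j}G<\min_{C_j}G\qquad(1\le j\le N).$$
These inequalities persist for $F=G+\delta_1P+\delta_2Q$ with $\delta_1,\delta_2>0$ small. So $F$ has a local minimum in each $U\cap\operatorname{int}D_j$.

Since $\nabla P$ and $\nabla Q$ span $\mathbb R^2$ on $U$, the parametric Sard theorem shows that for almost all $(\delta_1,\delta_2)$ every critical point of $F$ in $U$ is nondegenerate. Reflection in $m$ gives a second nondegenerate minimum in each annulus. Finally, $F$ is a positive combination of the $N+3$ functions $P,B_{\lambda_0},\dots,B_{\lambda_N},B_\lambda$. ∎

## 5. Proof of Theorem B

By Selling reduction, in a suitable basis
$$n^TSn=t_1n_1^2+t_2n_2^2+t_3(n_1+n_2)^2,\qquad t_j\ge0.$$
The hypothesis forces all $t_j>0$. We use the representation from [CLZ, §4.2]: $\Theta_S(z_1-z_3,z_2-z_3)$ equals
$$I(z;\mathbf t)=\sum_{k_1+k_2+k_3=0}e^{-\sum t_jk_j^2+ik\cdot z}=\frac1{2\pi}\int_0^{2\pi}\prod_{j=1}^3\theta(z_j-\xi;t_j)\,d\xi.\tag{7}$$

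Write $z_j=x_j+iy_j$. The tube is given by $|y_i-y_j|\le t_i+t_j$ for all $i\ne j$. Indeed, these inequalities are among those defining $V_S$. Conversely, they allow a common shift after which $|y_j|\le t_j$ for all $j$, and then $|k\cdot y|\le\sum t_jk_j^2$.

**Lemma 3.** *For $0<|y|\le t$, the map $x\mapsto\theta(x+iy;t)$ parametrizes a strictly convex simple closed curve, traced once per period.*

*Proof.* By conjugation assume $y>0$. The zeros of $\vartheta$ are simple, and
$$\vartheta'/\vartheta=\sum_{n\ge1}\big(c+\cosh(2n-1)t\big)^{-1}.$$
So all zeros of $\vartheta'$ are real and less than $-\cosh t$. In the strip $0\le\operatorname{Im}z\le t$ we have $|\cos z|\le\cosh t$. Hence $\theta'(z)=-\sin z\,\vartheta'(\cos z)$ vanishes there only on $\pi\mathbb Z$, and the tangent of our curve turns exactly once.

The curvature has the sign of the periodic harmonic function $H=\operatorname{Im}(\theta''/\theta')$. On the real axis, $\theta''/\theta'$ is real apart from simple poles of residue $1$. Thus $\limsup H\le0$ at every real boundary point. On the upper boundary we use
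$$\theta(x\pm it;t)=e^{t/4}e^{\mp ix/2}\eta(x;t).\tag{8}$$
It shows that $H(x+it)$ has the sign of $\frac12\eta\eta''-\eta'^2-\frac18\eta^2$, which is negative by (P2). By the maximum principle, $H<0$ for $0<y\le t$. A closed curve with nonvanishing curvature whose tangent turns once is simple and strictly convex. ∎

### Step 1: there are no critical points on the boundary

At a boundary point we may relabel and shift so that $y_1=t_1$ and $y_2=-t_2$. Then $|y_3|\le t_3$. By (7) and (8), $I=Ce^{-i(x_1-x_2)/2}J$ with $C>0$, where
$$J=\int_0^{2\pi}g(\xi)\,\theta(z_3-\xi;t_3)\,d\xi,\qquad g(\xi)=\eta(x_1-\xi;t_1)\,\eta(x_2-\xi;t_2).$$
Suppose the point is critical. Then
$$\int_0^{2\pi}g'(\xi)\,\theta(z_3-\xi;t_3)\,d\xi=0,\qquad \partial_{x_1}J=\tfrac i2J.\tag{9}$$

The function $g$ is real and $2\pi$-periodic. It has two simple zeros or one double zero per period, and $\log|g|$ is strictly concave between zeros, by (P2). So $g'$ has exactly two zeros $\xi_1,\xi_2$ per period, and changes sign at both.

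Suppose $y_3\ne0$. Let $\ell$ be a nonzero real affine function on $\mathbb C$ that vanishes at $\theta(z_3-\xi_1;t_3)$ and $\theta(z_3-\xi_2;t_3)$. By Lemma 3, the product $g'(\xi)\,\ell(\theta(z_3-\xi;t_3))$ has a fixed nonzero sign for $\xi\ne\xi_1,\xi_2$. But its integral vanishes, by (9) and $\int g'=0$. Hence $y_3=0$.

Now $J$ and $\partial_{x_1}J$ are real, so (9) forces both to vanish. Also $\theta(z_3-\xi;t_3)>0$, so $J=0$ requires $g$ to change sign. It then does so at exactly one point $\xi_0$ of $(x_1-\pi,x_1+\pi)$. On this interval $L(\xi)=(\eta'/\eta)(x_1-\xi;t_1)$ is strictly monotone. Therefore the integrand in
$$\partial_{x_1}J-L(\xi_0)J=\int_{x_1-\pi}^{x_1+\pi}\big(L(\xi)-L(\xi_0)\big)\,g(\xi)\,\theta(z_3-\xi;t_3)\,d\xi$$
has a fixed nonzero sign for $\xi\ne\xi_0$. This is a contradiction.

### Step 2: the count

By Step 1, the critical set in the tube is a compact analytic subset of $(\mathbb C^*)^2$, so it is finite. The sum of the multiplicities is a Brouwer degree, and by Step 1 it does not depend on $\mathbf t\in(0,\infty)^3$. We compute it for $t_1=t_2=t_3=t\to\infty$.

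Put $w_1=z_3-z_2$, $w_2=z_1-z_3$ and $w_3=z_2-z_1$. Let
$$\Pi=2\sum_{j=1}^3\cos w_j,\qquad R=\max_je^{|\operatorname{Im}w_j|}.$$
In the tube, $R\le e^{2t}$. The six shortest vectors $k$ in (7) contribute $e^{-2t}\Pi$.

Any other $k\neq0$ is a combination of two adjacent shortest vectors, with integer coefficients $p,q\ge0$ and $p+q\ge2$. Its term has modulus at most
$$e^{-2t(p^2+pq+q^2)}R^{p+q}\le e^{-2t}R\;e^{-2t(p^2+pq+q^2-p-q)}.$$
The quantity $p^2+pq+q^2-p-q$ is at least $1$ and grows quadratically. So, uniformly in the tube,
$$e^{2t}\nabla I=\nabla\Pi+O(e^{-2t}R).\tag{10}$$

The components of $\nabla\Pi$ have the form $2(\sin w_i-\sin w_j)$. Since $\sum w_j=0$, the smallest $|\operatorname{Im}w_j|$ is at most half the largest. Hence $|\nabla\Pi|\ge cR$ for large $R$. By (10), the critical points of $I$ in the tube stay in a fixed compact set as $t\to\infty$. So their number is that of $\Pi$.

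It remains to solve $\sin w_1=\sin w_2=\sin w_3$. For each pair $i\ne j$, either $w_i\equiv w_j$ or $w_i+w_j\equiv\pi\pmod{2\pi}$. In the second case the third variable is $\pi$, and all three sines vanish. The solutions are therefore the four points with all $w_j\in\pi\mathbb Z$, and the two points with all $w_j\equiv2\pi/3$ or all $w_j\equiv-2\pi/3$.

The Hessian determinant is a nonzero multiple of $\sum_{i<j}\cos w_i\cos w_j$, which equals $3$, $-1$ or $\frac34$ at these points. So all six are simple. ∎

## 6. Riesz potentials

### Proof of Theorem C

As in [CKLW], we apply the argument principle in $\tau$. The new point is that the gradient satisfies a generalized Cauchy–Riemann equation for every $s$.

**Local indices.** Let $q$ run over the points $(x+j)+(y+l)\tau$ with $j,l\in\mathbb Z$. As a complex number, $\nabla F_s(x+y\tau)$ is a nonzero constant multiple of
$$Z(\tau)=\int_0^\infty\Big(\sum_qq\,e^{-\lambda|q|^2}\Big)\lambda^{s/2}\,d\lambda.$$
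The sum and its derivatives are $O(e^{-c(\lambda+1/\lambda)})$, locally uniformly in $\tau$. For the Wirtinger derivative we have $\partial_\tau q=\operatorname{Im}q/\operatorname{Im}\tau$ and $\partial_\tau\bar q=0$. Hence
$$\partial_\tau\big(qe^{-\lambda|q|^2}\big)=\frac{\operatorname{Im}q}{\operatorname{Im}\tau}\;\partial_\lambda\big(\lambda e^{-\lambda|q|^2}\big).$$
Integrating by parts in $\lambda$ gives
$$\partial_\tau Z=-\frac s{2\operatorname{Im}\tau}\,\operatorname{Im}Z.\tag{11}$$

We use the similarity principle [V, Ch. III]: a $C^1$ function with $|\partial_{\bar\tau}W|\le C|W|$ is locally of the form $e^wh$, with $w$ continuous and $h$ holomorphic. By (11) it applies to $W=\bar Z$. So, unless $Z\equiv0$, the zeros of $Z$ are isolated and all have negative index.

**The total index.** The Fourier series shows that $(\operatorname{Im}\tau)\,p_t(x+y\tau)=I(z;\lambda\mathbf t)$, where $\lambda=4\pi^2t/(\operatorname{Im}\tau)^2$ and
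$$z=(2\pi x,-2\pi y,0),\qquad \mathbf t=(|\tau|^2-\operatorname{Re}\tau,\ 1-\operatorname{Re}\tau,\ \operatorname{Re}\tau).$$
The map $\tau\mapsto[t_1:t_2:t_3]$ is a diffeomorphism of $\mathcal D$ onto the open simplex of positive triples. Define $w_j$ as in Section 5. Modulo $2\pi$ they equal $2\pi y$, $2\pi x$ and $2\pi(1-x-y)$, which all lie in $(0,\pi)$.

Up to an invertible real-linear map depending continuously on $\tau$, the vector $Z$ is the covector
$$\Gamma(\mathbf t)=-\int_0^\infty d_zI(z;\lambda\mathbf t)\,\lambda^{-s/2}\,d\lambda.$$
Rescaling $\mathbf t$ multiplies $\Gamma$ by a positive number.

Consider the part of the closed simplex where $t_3$ is largest, with the vertex removed. The other two parts are treated in the same way. Normalize $t_1+t_2=1$, so that $t_3\ge\frac12$. Poisson summation in $k_2$, for fixed $k_3$, turns (7) into
$$I(z;\lambda\mathbf t)=\sqrt{\frac\pi\lambda}\sum_{l\in\mathbb Z}e^{-(w_3+2\pi l)^2/4\lambda}\;\theta\big(z_3-t_2z_1-t_1(z_2+2\pi l);\ \lambda(t_3+t_1t_2)\big).$$
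Using this formula for $\lambda\le1$ and the series in (7) for $\lambda\ge1$, we get $|d_zI|\le Ce^{-c(\lambda+1/\lambda)}$ uniformly. So $\Gamma$ is continuous up to the sides.

As $t_3\to\infty$, we have $d_zI\to\theta'(w_3;\lambda)\,dw_3$. By dominated convergence and (P1), the direction of $\Gamma$ tends to that of $dw_3$ at the third vertex. Likewise it tends to that of $dw_j$ at the $j$-th vertex.

On the side $t_1=0$ we have $I=\theta(w_3;\lambda t_2)\,\theta(w_2;\lambda t_3)$. So there $\Gamma$ is a positive combination of $dw_2$ and $dw_3$, and similarly on the other two sides. Since $dw_1+dw_2+dw_3=0$, the direction of $\Gamma$ turns exactly once along the boundary of the simplex.

Thus $Z\not\equiv0$, its zeros in $\mathcal D$ lie in a compact set, and their indices sum to $\pm1$. All indices are negative, so there is exactly one zero. ∎

### A Riesz potential without the Lin–Wang property

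**Proposition 4.** *Let $s<-2$. For the lattice generated by $(\pi,\pm\pi/\sqrt\kappa)$ with $\kappa$ large, $F_s$ has a nontrivial critical point that is not a global minimum. In particular, this holds for the Green function of $(-\Delta)^3$.*

*Proof.* Formula (3), the inequality $\Phi_{aa}>0$ and statement (b) of Section 3 hold for all $\kappa\ge1$. For $j=0,1,2$, the two series for $\theta$ and (P1) give
$$\vartheta^{(j)}(0;t)\asymp t^{-j-1/2}e^{-\pi^2/16t}\quad(t\le1),\qquad \vartheta^{(j)}(0;t)\asymp e^{-j^2t}\quad(t\ge1).$$
Insert these in (3) and apply Laplace's method. At $(a,b)=(0,0)$, as $\kappa\to\infty$,
$$\Phi_{aa}\gtrsim1,\qquad \Phi_{bb}\gtrsim\kappa^{(s-2)/4}e^{-\pi\sqrt\kappa},\qquad|\Phi_{ab}|\lesssim\kappa^{s/4}e^{-\pi\sqrt\kappa/2}.$$
So $\Phi_{ab}^2/(\Phi_{aa}\Phi_{bb})\lesssim\kappa^{(s+2)/4}\to0$. Hence $(0,0)$ is a strict local minimum for large $\kappa$.

For $0\le b\le1$, let $a(b)$ be the unique minimizer of $\Phi(\cdot,b)$ on $[0,1]$, and put $h(b)=\Phi(a(b),b)$. Then $a(\cdot)$ is continuous, $a(0)=0$, and $h'(b)=\Phi_b(a(b),b)$. For $b>0$ we have $a(b)>0$, because $\Phi_a(0,b)<0$.

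Let $b_*$ maximize $h$. Since $(0,0)$ is a strict local minimum, $h(b_*)>h(0)$, and so $b_*>0$. The point $(a(b_*),b_*)$ therefore satisfies the critical point equations, and it is not a global minimum. It is not the half-period $(1,1)$, since in that case (b) would give $h'(1)<0$. ∎
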